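\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\rcal}{\mathcal{R}}
\newcommand{\la}{\lambda}

\begin{document}

\title[Blowup of quasimodes and recurrence]
{A short proof that the blowup of quasimodes \\ forces recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normalized eigenfunctions of frequency $\la$ on a compact Riemannian $n$-manifold have sup-norms $O(\la^{(n-1)/2})$. Sogge, Toth and Zelditch showed that this becomes $o(\la^{(n-1)/2})$, also for quasimodes and shrinking spectral projections, if the recurrent directions at every point form a null set. If the loop directions form a null set, windows of width $\delta$ gain a factor $\delta^{1/2}$. We obtain these results from one short argument that makes no use of the wave equation. An ordinary differential equation bounds the value of a quasimode by its inner product with a spherical wave, and a commutator shows that a wandering set carries mass at most $2\delta$. We also derive the converse, at a point through which all geodesics close up smoothly, from the symbol of the wave group and the pigeonhole principle.
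\end{abstract}

\maketitle

\section{Introduction}

The articles \cite{SZ1, STZ, SZ2} relate the size of eigenfunctions on a Riemannian manifold to the way in which geodesics return to their starting points. The purpose of this note is to give a simpler proof of the main results of Sogge, Toth and Zelditch \cite{STZ}.

We begin with some notation. Let $(M,g)$ be smooth, compact, without boundary and of dimension $n\ge2$. Put $P=\sqrt{-\Delta}$, and let $\{e_j\}$ be an orthonormal basis of $L^2(M)$ with $Pe_j=\la_je_j$. We write $\chi_I$ for the spectral projection of $P$ onto an interval $I$, and say that $u$ has spectrum in $I$ if $\chi_Iu=u$. The universal estimate of \cite{A, Le, H2} is
\begin{equation}\label{univ}
\|\chi_{[\la,\la+1]}\|_{L^2\to L^\infty}=O(\la^{(n-1)/2}).
\end{equation}

Whether eigenfunctions can grow at this rate depends on the geodesic flow $G^t:S^*M\to S^*M$. One calls $z$ a {\it blow-down point} if all unit speed geodesics leaving $z$ are back at $z$ at a common time $T>0$. At a pole of a surface of revolution, $G^T$ is the identity on $S^*_zM$, and zonal eigenfunctions have maximal growth. At an umbilic point of a triaxial ellipsoid, the iterates of $G^T$ drive all directions but one to a single limit, and maximal growth does not occur. The theorems of \cite{STZ} explain this difference, for the following class of approximate eigenfunctions.

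\begin{definition}
Let $\la$ tend to infinity along a sequence. Functions $\psi_\la$ with $\|\psi_\la\|_2=1$ are called admissible quasimodes if
\begin{equation}\label{adm}
\|(\Delta+\la^2)\psi_\la\|_2+\|\chi_{[2\la,\infty)}\psi_\la\|_\infty=o(\la).
\end{equation}
\end{definition}

\subsection{General results}

As usual, $\Omega(\cdot)$ denotes the negation of $o(\cdot)$. The set of loop directions at $x$ is
$$\lcal_x=\{\xi\in S^*_xM:\ G^t\xi\in S^*_xM \text{ for some } t>0\},$$
and the least such $t$ defines the first return map $\Phi_x\xi=G^t\xi$. The set $\rcal_x\subset\lcal_x$ of {\it recurrent directions} consists of those $\xi$ for which all iterates $\Phi_x^k\xi$, $k\in\Z$, exist and $\Phi_x^{k_i}\xi\to\xi$ for some $k_i\to+\infty$. Surface measure on $S^*_xM$ is denoted by $|\cdot|$ or $d\xi$. We shall prove Theorems 1 and 2 of \cite{STZ}, the first in the stronger form given in \S2.1 of that paper.

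\begin{theo}\label{QM}
Let $(M,g)$ be as above.
\begin{enumerate}
\item If some sequence of admissible quasimodes has $\|\psi_\la\|_\infty=\Omega(\la^{(n-1)/2})$, then $|\rcal_z|>0$, and hence $|\lcal_z|>0$, at some $z\in M$. When $(M,g)$ is real analytic, $z$ is a blow-down point.
\item If $G^T$ is the identity on $S^*_zM$ for some $z\in M$ and $T>0$, then there are admissible quasimodes with $\|(\Delta+\la^2)\psi_\la\|_2=O(1)$ and $|\psi_\la(z)|\ge c\la^{(n-1)/2}$, $c>0$.
\end{enumerate}
\end{theo}

The error $O(1)$ in (2) is that of the quasimodes of order zero constructed in \cite{STZ}. (The introduction there prints $o(1)$, but $O(1)$ is what is proved.) The main estimate is the following.

\begin{theo}\label{REC}
If $|\rcal_x|=0$ for all $x\in M$, then to each $\varepsilon>0$ there correspond $\delta(\varepsilon)>0$ and $\la(\varepsilon)<\infty$ such that
\begin{equation}\label{small}
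\|\chi_{[\la,\la+\delta(\varepsilon)]}\|_{L^2\to L^\infty}\le\varepsilon\la^{(n-1)/2},\qquad \la\ge\la(\varepsilon).
\end{equation}
If $|\lcal_x|=0$ for all $x\in M$, then there is a $C=C(M,g)$ such that, for each $\delta>0$ and some $\la(\delta)<\infty$,
\begin{equation}\label{sharp}
\|\chi_{[\la,\la+\delta]}\|_{L^2\to L^\infty}\le C\delta^{1/2}\la^{(n-1)/2},\qquad \la\ge\la(\delta).
\end{equation}
\end{theo}

Let us compare our proof with earlier ones. The argument of \cite{STZ} builds a microlocal partition of unity from the semicontinuity of loop lengths. It estimates the pieces by wave kernel asymptotics from \cite{SZ1} and by propagation of singularities over long times, and a further lemma passes from projections to quasimodes. Galkowski and Toth \cite{GT} brought defect measures to the problem. Using a parametrix and stationary phase, they write $u(x)$ as an integral against a spherical wave, which they then split by cutoffs. Galkowski \cite{G1} bounded $u(x)$ by the absolutely continuous part of the defect measure on the flow-out of $S^*_xM$, by means of sup-norm estimates on tubes and covering lemmas. He then recovered \eqref{small} from the Poincar\'e recurrence theorem. The geodesic beam method \cite{CG, G2} gives another proof, based on tube estimates and Egorov's theorem. These later methods also yield finer results, which we do not consider.

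Our proof is closest to \cite{GT, G1}, and the idea of combining defect measures with recurrence comes from there. It needs no wave kernel, stationary phase, Egorov theorem, decomposition into tubes or covering lemma, and it does not assume \eqref{univ}. The estimates \eqref{small} and \eqref{sharp} and the bound for quasimodes all come from one proposition, proved in three lemmas.

Each of the lemmas has antecedents. Lemma \ref{mean} is an elementary substitute for the oscillatory integral formula in \cite[Lemma 5.1.3]{So}. Its weight is the first coefficient of Hadamard's parametrix; see \cite{Ma} for another use of spherical means in sup-norm estimates. Lemma \ref{orth} is a quantitative case of G\'erard's observation \cite{Ge} that sequences with mutually singular defect measures are asymptotically orthogonal. Lemma \ref{wander} combines a standard commutator estimate (cf.\ \cite[\S E.3]{DZ}) with the usual proof of Poincar\'e's theorem. Keeping the error term there is what gives the power $\delta^{1/2}$. Finally, the nonrecurrent directions are exhausted by means of a countable base, as in \cite{G1,G2}.

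\section{Wandering directions and upper bounds for quasimodes}

From now on $s=(n-1)/2$, and $C$ denotes constants depending only on $(M,g)$. Both theorems are unaffected by multiplying $g$ by a constant, so we assume that the injectivity radius exceeds $2$. We start with Theorem \ref{REC}, which we reduce to a local statement.

\begin{proposition}\label{local}
Let $\la\to\infty$ along a sequence, let $x_\la\to x$ in $M$, and let $0\le\delta\le1$. Suppose that $u_\la$ has spectrum in $[0,2\la]$ and that
$$\|u_\la\|_2\le1,\qquad \limsup\|(P-\la)u_\la\|_2\le\delta.$$
Assume either that $|\lcal_x|=0$, or that $|\rcal_x|=0$ and $\delta=0$. Then
$$\limsup\la^{-s}|u_\la(x_\la)|\le C\delta^{1/2}.$$
\end{proposition}

To see that this implies Theorem \ref{REC}, note that if $\|\chi_{[\la,\la+\delta]}\|_{L^2\to L^\infty}$ is nonzero, it equals $|u_\la(x_\la)|$ for some point $x_\la$ and some unit vector $u_\la$ with spectrum in $[\la,\la+\delta]$. By compactness, every sequence of such points has a convergent subsequence. If \eqref{small} failed for some $\varepsilon$, it would fail along a sequence of windows with $\la\to\infty$ and widths tending to $0$, contrary to the second case of the proposition. In the same way the first case gives \eqref{sharp} for $\delta\le1$. For $\delta>1$, orthogonality then gives
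$$\|\chi_{[\la,\la+\delta]}\|^2_{L^2\to L^\infty}\le\sum_{0\le k<\delta}\|\chi_{[\la+k,\la+k+1]}\|^2_{L^2\to L^\infty}\le C\delta\la^{2s},\qquad \la\ge\max(\delta,\la(1)).$$

We turn to the proof of the proposition. In polar coordinates $y=\exp_xr\xi$, $r\le2$, about any point $x$, the volume element is $r^{2s}J\,dr\,d\xi$. Here $J$ is a smooth positive function of $(x,y)$, equal to $1$ when $y=x$. Fix a real $\beta\in C_0^\infty((1,2))$ with $\int\beta=1$, and define the spherical wave
$$w_{x,\la}=\beta(r)\,r^{-s}J^{-1/2}e^{i\la r}.$$
Since $|w_{x,\la}|^2dV=\beta(r)^2dr\,d\xi$, its $L^2$ norm is a constant.

\begin{lemma}\label{mean}
If $\la\ge1$ and $u$ is real with spectrum in $[0,2\la]$, then for every $x\in M$
$$\la^{-s}|u(x)|\le C|\langle w_{x,\la},u\rangle|+C\eta,\qquad\text{where }\ \eta=\|(P-\la)u\|_2+\la^{-1}\|u\|_2.$$
\end{lemma}

\begin{proof}
Let $L=r^{-2s}\partial_r r^{2s}\partial_r$ and $q=J^{1/2}\Delta J^{-1/2}$, so that $|q|\le C$. For radial $\rho\in C_0^\infty((0,2))$ we have $\Delta\rho=L\rho+J^{-1}(\partial_rJ)\rho'$, and so the product rule gives $\Delta(J^{-1/2}\rho)=J^{-1/2}(L\rho+q\rho)$. Integrating this identity against $u$ and using Green's formula, we find that
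\begin{equation}\label{ode}
Lm+\la^2m=f,\qquad 0<r<2,
\end{equation}
where
$$m(r)=\int_{S^*_xM}uJ^{1/2}\,d\xi,\qquad f(r)=\int_{S^*_xM}\bigl((\Delta+\la^2)u-qu\bigr)J^{1/2}\,d\xi.$$
Note that $m$ is smooth on $[0,2]$ and $m(0)=|S^{n-1}|u(x)$. The functions $u$ and $(\Delta+\la^2)u$ have spectrum in $[0,2\la]$ and $L^2$ norm at most $3\la\eta$. Hence the Cauchy--Schwarz inequality and the Sobolev embedding $H^{s+1}\subset L^\infty$ give
\begin{equation}\label{fbounds}
\|r^sm\|_{L^2(0,2)}+\|r^sf\|_{L^2(0,2)}\le C\la\eta,\qquad \|f\|_\infty\le C\la^{s+2}\eta.
\end{equation}

We follow the solution of \eqref{ode} outward. Let $K=\max_{[0,1/\la]}|m|$. Since $r^{2s}m'=\int_0^rt^{2s}(f-\la^2m)\,dt$, we have $|m'|\le r(\la^2K+\|f\|_\infty)$ on $[0,1/\la]$. Thus $K\le|m(1/\la)|+K/2+C\la^s\eta$, and so
\begin{equation}\label{step1}
|u(x)|\le C|m(1/\la)|+C\la^s\eta.
\end{equation}

Next put $v=r^sm$ and $\zeta=e^{i\la r}(v+iv'/\la)$. As $v$ is real, $|v|\le|\zeta|$, and \eqref{ode} becomes
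\begin{equation}\label{zeta}
\zeta'=\frac{i}{\la}e^{i\la r}(v''+\la^2v)=\frac{i}{\la}e^{i\la r}\Bigl(\frac{s(s-1)}{r^2}\,v+r^sf\Bigr).
\end{equation}
Because $\int_{1/\la}^1(\la r^2)^{-1}dr\le1$, Gronwall's inequality and \eqref{fbounds} yield
\begin{equation}\label{step2}
\la^{-s}|m(1/\la)|\le|\zeta(1/\la)|\le C|\zeta(1)|+C\eta.
\end{equation}

Finally, \eqref{fbounds} and \eqref{zeta} show that $\int_1^2|\zeta'|\,dr\le C\eta$, so $\zeta(1)=\int\beta\zeta\,dr+O(\eta)$. An integration by parts gives
$$\int\beta\zeta\,dr=\int(2\beta-i\beta'/\la)\,e^{i\la r}v\,dr=2\langle w_{x,\la},u\rangle+O(\eta).$$
Together with \eqref{step1} and \eqref{step2}, this proves the lemma.
\end{proof}

To estimate the inner product we use the principal symbol calculus, including the following three standard facts. In them, $A$ is a classical pseudodifferential operator of order $0$ with principal symbol $a\in C^\infty(S^*M)$; every such $a$ occurs.

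\begin{itemize}
\item[(a)] A sequence $u_\la$ tending weakly to $0$ in $L^2(M)$ has a subsequence along which $\langle Au_\la,u_\la\rangle\to\int a\,d\mu$ for all $A$. Here $\mu$ is a finite positive Borel measure on $S^*M$, called the defect measure \cite{Ge, T}.
\item[(b)] $P$ is a classical operator of order $1$ with principal symbol $|\xi|_g$ \cite[\S3.3]{So}. Hence $i[P,A]$ has order $0$ and principal symbol $Ha$, where $H$ is the generator of $G^t$.
\item[(c)] If $b$ and $\varphi$ range over bounded subsets of $C^\infty(M)$, with $\varphi$ real and $|d\varphi|_g=1$ on $\operatorname{supp}b$, then $A(be^{i\la\varphi})=a(y,d\varphi(y))\,be^{i\la\varphi}+O(\la^{-1})$ uniformly \cite{H1}.
\end{itemize}

Now let $u_\la$ and $x_\la\to x$ be as in Proposition \ref{local}. By treating real and imaginary parts separately, we may take $u_\la$ real. The sequence tends weakly to $0$, because $(\la_j-\la)\langle u_\la,e_j\rangle$ is bounded for each $j$. We pass to a subsequence along which $\la^{-s}|u_\la(x_\la)|$ tends to its upper limit and (a) holds. Then $\mu(S^*M)\le1$, and (a), applied to $A^*A$ and $AA^*$, gives
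\begin{equation}\label{norms}
\lim\|Au_\la\|_2=\lim\|A^*u_\la\|_2=\|a\|_{L^2(\mu)}\le\|a\|_\infty.
\end{equation}
For a Borel set $D\subset S^*_xM$ put
$$E(D)=\bigcup_{1<t<2}G^tD.$$
This is a Borel set, since $(t,\xi)\mapsto G^t\xi$ embeds $[1,2]\times S^*_xM$ in $S^*M$.

\begin{lemma}\label{orth}
If $D\subset S^*_xM$ is a Borel set of full measure, then
$$\limsup|\langle w_{x_\la,\la},u_\la\rangle|\le C\mu(E(D))^{1/2}.$$
\end{lemma}

\begin{proof}
Write $w_\la=w_{x_\la,\la}$. Let $\nu$ be the image of $\beta(t)^2dt\,d\xi$ under the above embedding, so that $\nu$ is carried by $E(D)$. By the Gauss lemma, the differential of $r=d(x_\la,\cdot)$ at $\exp_{x_\la}r\xi$ is $G^r\xi$. Hence (c) and $x_\la\to x$ give
$$\|(I-A)w_\la\|_2^2=\int_1^2\!\!\int_{S^*_{x_\la}M}|1-a(G^r\xi)|^2\beta(r)^2\,d\xi\,dr+o(1)\longrightarrow\|1-a\|^2_{L^2(\nu)}.$$
Since $\langle w_\la,u_\la\rangle=\langle w_\la,A^*u_\la\rangle+\langle(I-A)w_\la,u_\la\rangle$, it follows from \eqref{norms} that
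$$\limsup|\langle w_\la,u_\la\rangle|\le C\|a\|_{L^2(\mu)}+\|1-a\|_{L^2(\nu)}.$$
Smooth functions are dense in $L^2(\mu+\nu)$, so we may let $a$ tend to the indicator function of $E(D)$ in that space.
\end{proof}

Call a Borel set $W\subset S^*_xM$ {\it wandering} if $G^tW\cap W=\emptyset$ for all $t>0$.

\begin{lemma}\label{wander}
If $W$ is wandering, then $\mu(E(W))\le2\delta$.
\end{lemma}

\begin{proof}
We have
$$\langle[P,A]u_\la,u_\la\rangle=\langle Au_\la,(P-\la)u_\la\rangle-\langle(P-\la)u_\la,A^*u_\la\rangle,$$
so (a), (b) and \eqref{norms} give $|\int Ha\,d\mu|\le2\delta\|a\|_\infty$. Applying this to $a\circ G^t$ and integrating over $0\le t\le1$, we see that $G^1_*\mu-\mu$ has total variation at most $2\delta$. The sets $G^kE(W)$, $k=0,1,2,\dots$, are pairwise disjoint. If $F$ is their union, then
\[\mu(E(W))=\mu(F)-\mu(G^1F)\le2\delta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
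By Lemmas \ref{mean} and \ref{orth},
$$\limsup\la^{-s}|u_\la(x_\la)|\le C\mu(E(D))^{1/2}+C\delta$$
for every Borel set $D$ of full measure. So it suffices to find one with $\mu(E(D))\le2\delta$. For $U$ open in $S^*_xM$, let
$$U^\pm=\{\xi\in U:\ G^{\pm t}\xi\notin U\text{ for all }t>0\}.$$
These sets are Borel, because $\bigcup_{t>0}G^{\mp t}U$ is $\sigma$-compact, and they are wandering by construction.

If $|\lcal_x|=0$, we take $D=(S^*_xM)^+=S^*_xM\setminus\lcal_x$ and apply Lemma \ref{wander}.

If $|\rcal_x|=0$ and $\delta=0$, we let $D$ be the union of the sets $U^+$ and $U^-$ as $U$ runs through a countable base of $S^*_xM$. Then $\mu(E(D))=0$ by Lemma \ref{wander}, and it remains to check that every $\xi\notin D$ is recurrent. The orbit of such a $\xi$ meets each neighborhood of $\xi$ in $S^*_xM$ at some positive time and at some negative time. If $\xi$ is periodic, it is recurrent. If not, none of the points of return equals $\xi$, so each neighborhood is met infinitely often in both time directions. Return times to $S^*_xM$ are more than $2$ apart, so these points are iterates of $\xi$ under $\Phi_x$. Thus again $\xi\in\rcal_x$.
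\end{proof}

This completes the proof of Theorem \ref{REC}.

\subsection{Growth of admissible quasimodes: Proof of Theorem \ref{QM} (1)}

Suppose that $|\rcal_x|=0$ for all $x$, and let $\psi_\la$ be admissible. The functions $u_\la=\chi_{[0,2\la)}\psi_\la$ satisfy
$$\|(P-\la)u_\la\|_2\le\la^{-1}\|(\Delta+\la^2)\psi_\la\|_2\to0.$$
So $\|u_\la\|_\infty=o(\la^s)$, by Proposition \ref{local} and the compactness of $M$. If $n\ge3$, then $\|\psi_\la-u_\la\|_\infty=o(\la^s)$ by \eqref{adm}. If $n=2$, the same bound follows from
$$\|\psi_\la-u_\la\|_\infty\le C\|\chi_{[2\la,\infty)}\psi_\la\|_{H^{3/2}}\le C\la^{-1/2}\|(\Delta+\la^2)\psi_\la\|_2.$$
Hence $\|\psi_\la\|_\infty=o(\la^s)$, which proves the first assertion.

For real analytic metrics, it is shown in \cite{SZ1} that $|\lcal_z|>0$ makes $z$ a blow-down point. We include a proof. Let $h(t,\xi)=d(z,\exp_zt\xi)^2$ for $t>0$ and $\xi\in S^*_zM$. Near a zero $(t_0,\xi_0)$, this function is analytic and $h(t,\xi_0)=(t-t_0)^2$. By the implicit function theorem, the nearby zeros of $\partial_th$, which include those of $h$, form an analytic graph $t=\tau(\xi)$ over a connected neighborhood of $\xi_0$. Countably many such graphs cover the zeros of $h$. For one of them, $h(\tau(\xi),\xi)$ vanishes on a set of positive measure, and hence identically. This gives a smooth family of geodesic loops at $z$, whose length $\tau$ is a constant $T$ by the first variation formula. The analytic map $\xi\mapsto\exp_zT\xi$ therefore equals $z$ on an open set, and so on the whole sphere. \qed

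\subsection{Quasimodes peaking at a blow-down point: Proof of Theorem \ref{QM} (2)}

For the converse we do use the wave group, in the spirit of the clustering arguments of \cite{DG, Sa}; compare also \cite{SZ2}. We need two classical facts.

\begin{itemize}
\item[(d)] The leading term of the local Weyl law is $\sum_{\la_j\le\Lambda}|e_j(z)|^2\sim c_n\Lambda^n$, with $c_n>0$ \cite{H2}.
\item[(e)] Let $\delta_z$ be the Dirac mass at $z$, and extend $G^t$ homogeneously. Then $e^{-itP}\delta_z$ is a classical Lagrangian distribution of the same order as $\delta_z$, associated with $G^t(T^*_zM\setminus0)$. Since $P$ has vanishing subprincipal symbol, the principal symbol of this distribution is the image under $G^t$ of the half-density symbol of $\delta_z$, times a locally constant Maslov factor of modulus one \cite{DG}, \cite[\S29.1]{H3}.
\end{itemize}

By hypothesis $G^T$ is the identity on the connected set $T^*_zM\setminus0$. So (e) says that $e^{-iTP}\delta_z$ is conormal to $\{z\}$ and has the principal symbol of $\omega\delta_z$, for a constant $\omega$ with $|\omega|=1$. That is,
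$$(e^{-iTP}-\omega)\delta_z=B\delta_z,$$
where $B$ is a pseudodifferential operator of order $-1$. Constants may now depend on $z$ and $T$. If $u$ is a unit vector with spectrum in $(\Lambda,2\Lambda]$, $\Lambda\ge1$, the Gagliardo--Nirenberg inequality gives
$$|B^*u(z)|^2\le C\|B^*u\|_2\|B^*u\|_{H^n}\le C\Lambda^{n-2}.$$
By duality,
\begin{equation}\label{moment}
\sum_{\Lambda<\la_j\le2\Lambda}|e^{-iT\la_j}-\omega|^2|e_j(z)|^2=\|\chi_{(\Lambda,2\Lambda]}B\delta_z\|_2^2\le C\Lambda^{n-2}.
\end{equation}

On the other hand, (d) gives $\sum_{\Lambda<\la_j\le2\Lambda}|e_j(z)|^2\ge c_n\Lambda^n$ for large $\Lambda$. If $N$ is a large enough constant, \eqref{moment} shows that at least half of this sum comes from the $\la_j$ in the set
$$\{\tau\in(\Lambda,2\Lambda]:\ |e^{-iT\tau}-\omega|\le N/\Lambda\}.$$
This set consists of $O(\Lambda)$ intervals of length $O(1/\Lambda)$. One of them, say $I$, must therefore satisfy $\sigma:=\sum_{\la_j\in I}|e_j(z)|^2\ge c\Lambda^{n-1}$, with $c>0$ independent of $\Lambda$. Choose $\la\in I$ and put
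$$\psi_\la=\sigma^{-1/2}\sum_{\la_j\in I}\overline{e_j(z)}\,e_j.$$
Then $\|\psi_\la\|_2=1$, $\chi_{[2\la,\infty)}\psi_\la=0$, and
$$\|(\Delta+\la^2)\psi_\la\|_2\le4\Lambda\operatorname{length}(I)=O(1),\qquad \psi_\la(z)=\sigma^{1/2}\ge c'\la^{(n-1)/2}.$$
Letting $\Lambda$ run through the large powers of $2$ gives the required sequence. \qed

\end{document}
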